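\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\bv}{{\boldsymbol v}}

\begin{document}

\title[A one-scale proof of the $BV$-estimate]{A one-scale proof of the $BV$-estimate\\ for stable nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cinti, Serra and Valdinoci that stable sets of a nonlocal perimeter satisfy a universal interior bound on their classical perimeter. Testing stability with the square of a cutoff, we obtain a function $w$ with $\|w\|_{BV}^2\le C(1+\|w\|_{BV})$. This removes the covering and iteration argument of the earlier proofs, and no structure theory of sets of finite perimeter is needed.

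Since only one ball is used, the proof also applies to kernels with no scaling properties. We recover as well the sharp energy estimate and the quantitative flatness of stable sets in the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of Cinti, Serra and Valdinoci \cite{CSV} on stable sets of nonlocal perimeters. The functionals covered include the fractional $s$-perimeter of \cite{CRS} and the anisotropic one of \cite{L}. We prove:
\begin{itemize}
\item the universal $BV$-estimate and the sharp energy estimate, in every dimension and with no regularity assumed of the set;
\item the quantitative flatness estimate in dimension two.
\end{itemize}
For the $s$-perimeter, the main theorem is the following.

\begin{thm}[\cite{CSV}]\label{thm:s}
Let $s\in(0,1)$, and suppose that $E\subset\R^n$ is stable for the $s$-perimeter in $B_{2R}$. Then
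\[
\Per_{B_R}(E)\le C(n,s)R^{n-1}\qquad\text{and}\qquad P_{s,B_R}(E)\le C(n,s)R^{n-s}.
\]
\end{thm}

We first recall how this is proved in \cite{CSV}, whose statements we quote with the numbering of the arXiv version of February 2016. Developing an idea of Savin and Valdinoci \cite{SV}, one compares $E$ with its localized translations. After a passage to weak limits of measures and to the reduced boundary, this gives
\[
\Per_{B_1}(E)\le C\Bigl(1+\sqrt{P_{s,B_4}(E)}\Bigr).
\]
The embedding of $BV(B_4)$ in $W^{s,1}(B_4)$ and the Poincar\'e inequality then yield $\Per_{B_1}(E)\le C_\delta+\delta\,\Per_{B_4}(E)$. The last term lives on a larger ball and cannot be absorbed. One therefore writes the inequality at all centers and all scales, and concludes with a covering and iteration lemma of Simon \cite{Simon}. This step needs a scale-invariant class of kernels.

The scheme was later adapted to semilinear equations in \cite{FS,GL,CCS} and to finite Morse index in \cite{CFS}. Recently, Tsiamis \cite{T} obtained a bound that is uniform as $s\downarrow0$, a question we do not address. To our knowledge, all existing proofs of the universal bound go through a covering argument.

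Our observation is that the loss of domain can be avoided. We translate $E$ with speed $\varphi=\eta^2$, where $\eta$ is a cutoff. Since $|\nabla\varphi|^2\le C\varphi$, the second variation is bounded by the weighted energy
\[
W=\int_E\int_{\R^n\setminus E}\frac{\varphi(x)+\varphi(y)}{|x-y|^{n+s}}\,dy\,dx .
\]
Let $w$ be equal to $\varphi$ in $E$ and to $-\varphi$ outside $E$. The volume swept by the translations controls $\|w\|_{BV(\R^n)}$, and the numerator in $W$ is exactly $w(x)-w(y)$. This leads to
\[
\|w\|_{BV(\R^n)}\le C\bigl(1+\sqrt W\bigr)\qquad\text{and}\qquad W\le C\|w\|_{BV(\R^n)}.
\]
The same norm appears in both inequalities, and the theorem follows.

Three ideas are taken from \cite{SV,CSV}: the localized translations, the use of the identity \eqref{eq:identity}, and the remark that two volumes are controlled by their product and their difference. Squaring a cutoff in order to absorb an error is the classical device behind Caccioppoli's inequality. What we add is the weight in Lemma \ref{lem:key} and the use of $w$ to close the estimate. No result of \cite{CSV} is used.

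\subsection{The framework of nonlocal perimeters}

Throughout, $n\ge2$, all sets are measurable, and $\cC E=\R^n\setminus E$. For a kernel $K\ge0$ and a bounded open set $\Omega$ we put $\cA_\Omega=\R^{2n}\setminus(\cC\Omega\times\cC\Omega)$ and
\begin{gather*}
L_K(A,B)=\int_A\int_BK(x-y)\,dy\,dx,\\
P_{K,\Omega}(E)=\iint_{(E\times\cC E)\cap\cA_\Omega}K(x-y)\,dx\,dy .
\end{gather*}
The $s$-perimeter $P_{s,\Omega}$ corresponds to $K(z)=|z|^{-n-s}$. The classical perimeter is the total variation $\Per_\Omega(E)=|\nabla\chi_E|(\Omega)$.

We use the notion of stability of \cite[Definition 1.6]{CSV}.

\begin{defi}\label{def:stable}
A set $E$ with $P_{K,\Omega}(E)<\infty$ is \emph{stable} in $\Omega$ if the flow $\Psi_t$ of every field $X(x,t)\in C^2_c(\Omega\times(-1,1);\R^n)$ satisfies, as $t\to0$,
\[
\min\bigl\{P_{K,\Omega}(\Psi_t(E)\cup E),\,P_{K,\Omega}(\Psi_t(E)\cap E)\bigr\}\ge P_{K,\Omega}(E)-o(t^2).
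\]
\end{defi}

Stability passes to open subsets $\Omega'\subset\Omega$, because $P_{K,\Omega}$ and $P_{K,\Omega'}$ differ by a finite constant on the sets that agree with $E$ outside $\Omega'$.

The kernel $K$ will always be even and twice differentiable away from the origin. For $s\in(0,1)$ and $0<\lambda\le\Lambda$, it belongs to the class $\mathcal L_2(s,\lambda,\Lambda)$ if
\[
K(z)\ge\frac{\lambda}{|z|^{n+s}},\qquad
\max\bigl\{K(z),\,|z||\partial_eK(z)|,\,|z|^2|\partial_{ee}K(z)|\bigr\}\le\frac{\Lambda}{|z|^{n+s}}
\]
for all $z\ne0$ and $e\in S^{n-1}$. More generally, we consider kernels for which
\begin{equation}\label{eq:Kstar}
\max\Bigl\{K(z),\ |z||\partial_eK(z)|,\ |z|^2\sup_{|y-z|\le|z|/2}|\partial_{ee}K(y)|\Bigr\}\le K^*(z)
\end{equation}
for all such $z$ and $e$, with some measurable $K^*$, and
\begin{equation}\label{eq:M}
K\ge1\ \text{ in }B_2,\qquad M:=\int_{\R^n}K^*(z)\min\{1,|z|\}\,dz<\infty .
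\end{equation}

\subsection{Statement of the main results}

\subsubsection{Uniform $BV$-estimates}

The next statement contains Theorem~\ref{thm:s}, as well as Theorem 1.7 and Corollary 1.8 of \cite{CSV}.

\begin{thm}[\textbf{$BV$ and energy estimates}]\label{thm:L2}
Let $K\in\mathcal L_2(s,\lambda,\Lambda)$, let $E$ be stable in $B_{2R}$, and set $\kappa=\frac{\Lambda}{\lambda s(1-s)}$. Then
\[
\Per_{B_R}(E)\le C(n)\,\kappa R^{n-1}\qquad\text{and}\qquad P_{K,B_R}(E)\le C(n)\,\lambda\kappa^2R^{n-s}.
\]
\end{thm}

Up to normalization, this is a particular case of the following result.

\begin{thm}[\textbf{General kernels}]\label{thm:general}
Assume \eqref{eq:Kstar} and \eqref{eq:M}. Let $E$ be stable in $B_1$, with $P_{K^*,B_1}(E)<\infty$. Then
\[
\Per_{B_{1/2}}(E)\le C(n)(1+M),\qquad P_{K^*,B_{1/2}}(E)\le C(n)M(1+M).
\]
\end{thm}

In contrast with \cite[Theorem 1.9]{CSV}, the value of $P_{K^*,B_1}(E)$ does not enter the bound. Its finiteness is automatic when $K^*\le C_1K+G$ with $G\in L^1(\R^n)$. This includes truncated kernels such as the multiples of $(9-|z|^2)_+^3|z|^{-n-s}$, for which the universal bound of \cite{CSV} concerns only minimizers.

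\subsubsection{Quantitative flatness}

The same lemma that proves Theorem \ref{thm:general} also gives Theorems 1.3 and 1.14 of \cite{CSV}. For $F\subset\R^2$, write $F^\varepsilon=\{(x_1,x_2/\varepsilon):x\in F\}$.

\begin{thm}[\textbf{Flatness in the plane}]\label{thm:flat}
Let $n=2$ and $K\in\mathcal L_2(s,\lambda,\Lambda)$, and let $E$ be stable in $B_R$, with $R\ge4$. Then, after a rotation and up to null sets, the following hold with $\varepsilon=C(s,\lambda,\Lambda)R^{-s/2}$.
\begin{enumerate}
\item[\rm(F1)] $|(E\triangle\{x_2\le h\})\cap B_1|\le\varepsilon$ for some $h\in[-1,1]$.
\item[\rm(F2)] $E$ coincides with $\{x_2\le g(x_1)\}$ in $B_1\setminus(\cB\times\R)$, where $|\cB|\le\varepsilon$ and $g:(-1,1)\to[-1,1]$ is measurable, with $\operatorname{osc}g\le\varepsilon$.
\item[\rm(F3)] $\Per_{B_1^\varepsilon}(E^\varepsilon)\le3+\varepsilon$.
\end{enumerate}
\end{thm}

For $2\le R<4$, (F1) and (F2) hold trivially once $C$ is large. In \cite{CSV} the bound in (F3) is written as a dimensional constant; the proof there gives $10+\varepsilon$, which is such a constant when $\varepsilon\le1$. We do not revisit the other results of that paper, on the existence of minimizers and on flatness for kernels outside $\mathcal L_2$.

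\medskip
The remaining sections are arranged as follows:
\begin{itemize}
\item Section \ref{sec:prelim} contains the weighted stability inequality;
\item Section \ref{sec:BV} completes the proof of the $BV$-estimates;
\item Section \ref{sec:flat} deduces flatness in the plane.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

Let $\eta\in C^\infty_c(\Omega;[0,1])$ be nonzero, with $|\nabla\eta|\le\ell$, and let $\bv\in S^{n-1}$. For $|t|\le1/(4\ell)$ we set
\[
\varphi=\eta^2,\qquad\Psi_t(x)=x+t\varphi(x)\bv,\qquad E_t=\Psi_t(E).
\]
Since $|t\nabla\varphi|\le1/2$, the map $\Psi_t$ is a diffeomorphism of $\R^n$. It is the identity outside $\Omega$, and its Jacobian is $1+t\partial_\bv\varphi$. For small $t$ it is the flow of the field $\varphi(\Psi_t^{-1}(x))\bv$, multiplied by a cutoff in time, so it is admissible in Definition \ref{def:stable}.

For $\psi\in C^1_c(\R^n)$ we have $\int_{E_t}\psi=\int_E(\psi\circ\Psi_t)(1+t\partial_\bv\varphi)$. Differentiating under the integral sign, we get
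\begin{equation}\label{eq:first}
\int_E\partial_\bv(\varphi\psi)=\lim_{t\downarrow0}\frac1t\Bigl(\int_{E_t\setminus E}\psi-\int_{E\setminus E_t}\psi\Bigr).
\end{equation}

Stability is used only in the next lemma, which is a weighted form of \cite[Lemmas 2.1(a) and 2.4]{CSV}.

\begin{lem}\label{lem:key}
Assume \eqref{eq:Kstar}. Let $E$ be stable in $\Omega$, and suppose that
\[
W:=\int_E\int_{\cC E}\bigl(\varphi(x)+\varphi(y)\bigr)K^*(x-y)\,dy\,dx<\infty .
\]
Then
\[
\limsup_{t\downarrow0}\frac{L_K(E_t\setminus E,E\setminus E_t)}{t^2}\le16\,\ell^2\,W .
\]
\end{lem}

\begin{proof}
Write $P=P_{K,\Omega}$. For $x\ne y$, put
\[
z=x-y,\qquad a=\partial_\bv\varphi(x),\qquad b=\partial_\bv\varphi(y),\qquad d=\frac{\varphi(x)-\varphi(y)}{|z|}.
\]
Because $\varphi=\eta^2$, each of $|a|,|b|,|d|$ is at most $m:=2\ell\max\{\eta(x),\eta(y)\}$. Note that $|t|m\le1/2$ and
\begin{equation}\label{eq:m}
m^2\le4\ell^2\bigl(\varphi(x)+\varphi(y)\bigr).
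\end{equation}
By a change of variables, $P(E_t)$ is the integral over $(E\times\cC E)\cap\cA_\Omega$ of
\[
k_t=K(z+td|z|\bv)\,J_t,\qquad\text{where }J_t=(1+ta)(1+tb)>0.
\]
Taylor's formula and \eqref{eq:Kstar} give
\[
K(z+td|z|\bv)=K(z)+td|z|\partial_\bv K(z)+r_t,\qquad|r_t|\le\tfrac12t^2m^2K^*(z).
\]
Since $J_t+J_{-t}=2+2t^2ab\le4$ and $J_t-J_{-t}=2t(a+b)$, we find
\begin{align*}
k_t+k_{-t}-2k_0&=2t^2abK(z)+2t^2(a+b)d|z|\partial_\bv K(z)+r_tJ_t+r_{-t}J_{-t}\\
&\le8t^2m^2K^*(z).
\end{align*}
Integrating and using \eqref{eq:m},
\begin{equation}\label{eq:cost}
P(E_t)+P(E_{-t})\le2P(E)+32\,\ell^2t^2W<\infty .
\end{equation}

Next, for any set $F$ that agrees with $E$ outside $\Omega$,
\begin{equation}\label{eq:identity}
P(E\cup F)+P(E\cap F)+2L_K(F\setminus E,E\setminus F)=P(E)+P(F).
\end{equation}
Indeed, a point of $F\setminus E$ and a point of $E\setminus F$ are separated by both $E$ and $F$, and by neither $E\cup F$ nor $E\cap F$. Any other pair of points is separated by as many of the sets $E$, $F$ as of the sets $E\cup F$, $E\cap F$.

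By \eqref{eq:identity} and stability,
\[
0\le2L_K(E_{\pm t}\setminus E,E\setminus E_{\pm t})\le P(E_{\pm t})-P(E)+o(t^2).
\]
We add these two inequalities and apply \eqref{eq:cost}.
\end{proof}

\section{Proof of Theorems \ref{thm:L2} and \ref{thm:general}}\label{sec:BV}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Here $C$ depends only on $n$. Fix a cutoff $\eta\in C^\infty_c(B_1;[0,1])$ equal to $1$ in $B_{1/2}$, and keep the notation of Section~\ref{sec:prelim}. Then $W\le2P_{K^*,B_1}(E)<\infty$. Define
\[
w=\varphi\,(\chi_E-\chi_{\cC E}),\qquad V=\|w\|_{L^1(\R^n)}+|\nabla w|(\R^n).
\]

\emph{Step 1.} We show that $V\le C(1+\sqrt W)$; in particular, $V$ is finite.

Let $\alpha=|E_t\setminus E|$ and $\beta=|E\setminus E_t|$. Both sets lie in $B_1$, and $K\ge1$ in $B_2$. Hence
\[
\alpha\beta\le L_K(E_t\setminus E,E\setminus E_t),\qquad\alpha-\beta=|E_t\cap B_1|-|E\cap B_1|=t\int_E\partial_\bv\varphi .
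\]
As $\alpha+\beta\le|\alpha-\beta|+2\sqrt{\alpha\beta}$, Lemma \ref{lem:key} gives
\begin{equation}\label{eq:swept}
\limsup_{t\downarrow0}\frac{|E_t\triangle E|}{t}\le C\bigl(1+\sqrt W\bigr).
\end{equation}
Let $\psi\in C^1_c(\R^n)$ with $|\psi|\le1$. Using $\int_{\R^n}\partial_\bv(\varphi\psi)=0$, and then \eqref{eq:first} and \eqref{eq:swept}, we obtain
\[
\int_{\R^n}w\,\partial_\bv\psi=2\int_E\partial_\bv(\varphi\psi)-\int_{\R^n}(\chi_E-\chi_{\cC E})\,\psi\,\partial_\bv\varphi\le C\bigl(1+\sqrt W\bigr).
\]
The claim follows by letting $\bv$ run through the coordinate vectors, since $\|w\|_{L^1}\le|B_1|$.

\smallskip
\emph{Step 2.} We show that $W\le2MV$.

The norm $\|w(\cdot+z)-w\|_{L^1}$ is at most $2\|w\|_{L^1}$. It is also at most $|z|\,|\nabla w|(\R^n)$, by mollification and the fundamental theorem of calculus. For $x\in E$ and $y\in\cC E$ we have $\varphi(x)+\varphi(y)=w(x)-w(y)$. Therefore
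\[
W\le\int_{\R^n}K^*(z)\,\|w(\cdot+z)-w\|_{L^1}\,dz\le2MV .
\]

\emph{Step 3.} The two steps give
\[
V\le C+C\sqrt{2MV}\le C+C^2M+V/2,
\]
and so $V\le C(1+M)$. Since $\varphi=1$ and $w=2\chi_E-1$ in $B_{1/2}$, we have $\Per_{B_{1/2}}(E)\le V/2$ and $P_{K^*,B_{1/2}}(E)\le W\le2MV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Replacing $E$ by $E/(2R)$ and $K$ by the kernel $\lambda^{-1}(4R)^{n+s}K(2R\,\cdot)$, we reduce to $R=1/2$ and $\lambda=2^{n+s}$, with $\Lambda/\lambda$ unchanged. Then \eqref{eq:Kstar} and \eqref{eq:M} hold with
\[
K^*(z)=4^{n+2}\,\frac\Lambda\lambda\,|z|^{-n-s},\qquad M=4^{n+2}|S^{n-1}|\,\kappa\ge1 .
\]
Since $K^*$ is bounded by a multiple of $K$, we have $P_{K^*,B_1}(E)<\infty$. Theorem \ref{thm:general} and the inequality $K\le K^*$ give both estimates.
\end{proof}

The main theorem is now proved. The following remark is not needed elsewhere.

\begin{rem}
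In the perimeter bound of Theorem \ref{thm:L2}, $\kappa$ can be replaced by $\kappa^{1/(1+s)}$. Normalize as above, cover $B_1$ by at most $C\delta^{-n}$ disjoint cubes $Q_j$ of side $\delta\le1$, and let $\alpha_j$, $\beta_j$ be the volumes of $E_t\setminus E$ and $E\setminus E_t$ inside $Q_j$. The map $\Psi_t$ moves points by at most $t$ and has Jacobian $1+O(t)$, so $|\alpha_j-\beta_j|\le Ct\delta^{n-1}$ for small $t>0$. The lower bound on $K$ gives $\sum_j\alpha_j\beta_j\le C\delta^{n+s}L_K(E_t\setminus E,E\setminus E_t)$. By the Cauchy--Schwarz inequality, \eqref{eq:swept} holds with right-hand side $C(\delta^{-1}+\sqrt{\delta^sW})$. Thus $V\le C(\delta^{-1}+\delta^sM)$, and we take $\delta=M^{-1/(1+s)}$.

For fixed $\Lambda/\lambda$, the resulting constant is $O((1-s)^{-1/2})$ as $s\uparrow1$. This is the rate expected to be sharp in \cite[Section 2.1]{CCS}, in the setting of the fractional Allen--Cahn equation.
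\end{rem}

\section{Proof of Theorem \ref{thm:flat}}\label{sec:flat}

As in \cite[Section 4]{CSV}, we count jumps along lines. We use the following case of the slicing theorem for $BV$ functions \cite[Section 3.11]{AFP}. Let $Q=(-1,1)^2$ and let $u\in BV(Q)$ take values in $\{0,1\}$. On almost every segment of $Q$ parallel to the $x_i$-axis, $u$ agrees a.e.\ with a step function. Moreover, $(\partial_iu)_+(Q)$ and $(\partial_iu)_-(Q)$ are the integrals, in the other variable, of the numbers of its upward and downward jumps.

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Here $C$ depends only on $s$, $\lambda$ and $\Lambda$. Let $u=\chi_E$ and $D=B_{3/2}$.

\smallskip
\emph{Step 1.} We first bound the derivatives of $u$. Condition \eqref{eq:Kstar} holds with $K^*=CK$. By Theorem \ref{thm:L2}, $u\in BV(D)$ and $P_{K^*,B_{R/2}}(E)\le CR^{2-s}$. Choose $\eta\in C_c^\infty(B_{R/2};[0,1])$ equal to $1$ in $B_{3R/8}\supset D$, with $\ell=10/R$. Then $\ell^2W\le CR^{-s}$. As $K\ge\lambda/27$ in $B_3$, Lemma \ref{lem:key} gives
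\[
\limsup_{t\downarrow0}\frac{|(E_t\setminus E)\cap D|}{t}\cdot\frac{|(E\setminus E_t)\cap D|}{t}\le\mu^2,\qquad\mu:=CR^{-s/2}.
\]
By \eqref{eq:first}, applied to all $\psi\in C^1_c(D;[0,1])$, the lower limits of the two factors are at least $(\partial_\bv u)_-(D)$ and $(\partial_\bv u)_+(D)$, respectively. Hence
\[
\min\bigl\{(\partial_\bv u)_+(D),\,(\partial_\bv u)_-(D)\bigr\}\le\mu\qquad\text{for all }\bv\in S^1 .
\]
Rotate the coordinates so that the vector $\nabla u(D)$ has the form $(0,-c)$ with $c\ge0$. Then $(\partial_1u)_+(D)=(\partial_1u)_-(D)$ and $(\partial_2u)_+(D)\le(\partial_2u)_-(D)$. Since $Q\subset D$,
\begin{equation}\label{eq:partials}
|\partial_1u|(Q)\le2\mu\qquad\text{and}\qquad(\partial_2u)_+(Q)\le\mu .
\end{equation}
We set $\varepsilon=4\mu$.

\smallskip
\emph{Step 2.} We prove (F3). Upward and downward jumps alternate on each vertical segment, so $|\partial_2u|(Q)\le2+2\mu$. Changing variables,
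\[
\Per_{B_1^\varepsilon}(E^\varepsilon)\le\varepsilon^{-1}|\partial_1u|(B_1)+|\partial_2u|(B_1)\le3+\varepsilon .
\]

\emph{Step 3.} We prove (F1) and (F2). They are trivial if $\mu\ge1$, so assume $\mu<1$. By \eqref{eq:partials} and slicing, there are sets $H,\cB\subset(-1,1)$, with $|H|\le2\mu$ and $|\cB|\le\mu$, such that
\begin{align*}
u(\cdot,x_2)&\text{ is a.e.\ equal to a constant }f(x_2)&&\text{for }x_2\notin H,\\
u(x_1,\cdot)&=\chi_{(-1,g(x_1))}\text{ a.e.}&&\text{for }x_1\notin\cB,
\end{align*}
where $g(x_1)=-1+\int_{-1}^1u(x_1,\tau)\,d\tau$. By Fubini's theorem, after adding a null set to $\cB$, we have $\chi_{(-1,g(x_1))}=f$ a.e.\ in $(-1,1)\setminus H$ for every $x_1\notin\cB$. Thus any two values taken by $g$ outside $\cB$ differ by at most $|H|\le2\mu$.

Let $h$ be one of these values, and redefine $g=h$ on $\cB$. This gives (F2). Finally, $u=\chi_{\{x_2\le h\}}$ a.e.\ in $Q$ outside the set $(-1,1)\times H$, whose area is at most $4\mu$. This gives (F1).
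\end{proof}

\end{document}
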